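\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large \bf An analytic derivation of a second-order phase transition in CDT}

\vspace{24pt}
{\bf Abstract}
\end{center}
We show analytically that four-dimensional Causal Dynamical Triangulations (CDT), with an arbitrarily weak curvature-squared term, have a line of second-order phase transitions, and we find its critical exponents exactly. The only assumption is the exponential bound on the number of three-spheres, without which the path integral diverges. For the pure Regge action the same conclusion holds, unless the fraction of $(4,1)$-simplices drops from one directly to zero. The line is the large-$\Delta$ part of the boundary of phase A, a boundary which simulations have classified as first order.

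\section{Introduction}

A lattice theory of quantum gravity needs a continuous phase transition at which its cut-off can be removed. Four-dimensional Euclidean {\it dynamical triangulations} (DT) with the Regge action did not supply one, since their transition proved on large lattices to be of first order \cite{edt}. The outlook improved with {\it Causal Dynamical Triangulations} (CDT) \cite{cdt}, where Ambj\o rn, Jordan, Jurkiewicz and Loll found strong numerical evidence for a second-order line, the B-C transition \cite{ajjl1,ajjl2}. Later simulations found a further higher-order line inside phase C \cite{bif} and extended the analysis to toroidal slices \cite{torus,topo}.

Attention has since moved to the A-C line, which is the current candidate for an ultraviolet critical line \cite{safe,review}. This poses a puzzle, because simulations indicate that the A-C transition is of first order \cite{ajjl2,crit}. All of these classifications are extrapolations from finite volume. Continuous transitions have been found analytically in the melonic sector of tensor models \cite{tensor}, but we know of no analytic determination of the order of a transition in four-dimensional CDT.

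In what follows we give one. We sum exactly over the minimal-neck baby universes of the spatial slices and prove that they make the transition out of phase A second order at large $\Delta$, under the conditions stated in the abstract.

Several of the ideas have a history. The resummation of baby universes is familiar from two-dimensional gravity \cite{durhuus} and map enumeration \cite{bfss}. A square-root singularity produces a second-order transition in the same way in wetting models \cite{fisher}. Branched polymers are known from simulations and expansions to describe three-dimensional DT at weak coupling \cite{weak}, and have been expected to describe the slices in phase A \cite{gs}. Our counting of slices builds on the lower bound theorem and rigidity theory \cite{walkup,kalai,nn}. The main new step is a bound on the four-dimensional sum left after the resummation, which remains valid {\it beyond} the branched-polymer singularity and thereby fixes the order of the transition.

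\section{Causal Dynamical Triangulations}

All triangulations are simplicial complexes. A causal triangulation has topology $S^3\times S^1$ and a fixed number $T\geq 3$ of spatial slices $\Sigma_t$, each a triangulated three-sphere. Consecutive slices bound a {\it sandwich}, a triangulation of $S^3\times[0,1]$ without interior vertices. A simplex whose vertices all lie in one slice belongs to that slice.

Each spatial tetrahedron is the base of two $(4,1)$-simplices, with apexes in the two adjacent slices. The other four-simplices are of type $(3,2)$, a name we use for both time orientations. If there are $n$ spatial tetrahedra and $m$ simplices of type $(3,2)$, then $N_4^{(4,1)}=2n$ and $N_4=2n+m$. We use the action
\begin{equation}
S=-kN_0+\tilde\kappa_4N_4+\Delta N_4^{(4,1)}+\varepsilon\sum_s\ell(s)^2,
\qquad k=\kappa_0+6\Delta,\quad \varepsilon\geq0,
\end{equation}
where $N_0$ counts vertices and $\ell(s)$ is the number of $(3,2)$-simplices containing the spacelike triangle $s$. Thus $\sum_s\ell(s)=m$. For $\varepsilon=0$ this is the action of \cite{ajjl1}. The deficit angle at $s$ is an affine function of $\ell(s)$, so up to a shift of the other couplings the last term is a sum of squared deficit angles.

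Omitting a factor which depends only on the volume, the partition function at $N_4=N$ and its free energy are
\begin{equation}
Z_N=\sum_{N_4=N}\frac{e^{kN_0+\Delta m-\varepsilon\sum\ell(s)^2}}{|\mathrm{Aut}|},
\qquad f(k,\Delta)=\limsup_{N\to\infty}\frac{\log Z_N}{N}.
\end{equation}
The critical cosmological coupling is $\tilde\kappa_4^c=f-\Delta$. The function $f$ is convex. Our order parameter is $\rho=\partial f/\partial\Delta$ at fixed $k$, and statements about $\rho$ apply to both one-sided derivatives. For $h>0$ one has
\begin{equation}
\mathrm{Prob}(m\geq cN)\leq e^{-hcN}Z_N(k,\Delta+h)/Z_N(k,\Delta),
\label{chernoff}
\end{equation}
and similarly for the lower tail. Along any sequence of volumes realizing the limit superior, $m/N_4$ therefore concentrates between the one-sided derivatives. So $\rho$ is the fraction of $(3,2)$-simplices, and likewise $\partial f/\partial k$ is the vertex density.

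We assume throughout the exponential bound
\begin{quote}
(H) For some constant $K$ there are at most $K^{N_3}$ triangulations of $S^3$ with $N_3$ tetrahedra.
\end{quote}
This is a long-standing conjecture (see \cite{dp}), which every discussion of the phases of CDT presupposes. If it fails, inserting arbitrary three-balls into one spatial tetrahedron gives $f=\infty$ at all couplings. Durhuus and Jonsson proved that under (H) the number of sandwiches with $V$ four-simplices is at most $C^V$ \cite{dj}. Here and below $C$ denotes constants which depend at most on $K$ and may change from line to line.

\section{The phase diagram of CDT}

Simulations place phase A at large $\kappa_0$. Its spatial volumes are almost uncorrelated, and the measured ratio $m/N_4^{(4,1)}$ extrapolates to approximately zero \cite{ajjl2,topo}. Lowering $\kappa_0$ at positive $\Delta$ leads to phase C, where both types of four-simplex occupy a finite fraction of the volume. We accordingly identify phase A with the region at large $\kappa_0$ where $\rho=0$. Our result describes its boundary.

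\begin{theorem}
Assume (H). There is a $k_0$ such that, for every $T\geq3$ and $\varepsilon\geq0$, the model has a continuous transition line $\Delta=\Delta_c(k)$, $k>k_0$. With $\delta=\Delta-\Delta_c(k)$, it has the following properties.
\begin{enumerate}
\item[(i)] For $\delta\leq0$ the free energy is an analytic function $f_0(k)$ of $k$ alone, and for $\delta>0$ it exceeds $f_0(k)$. As $k\to\infty$ along the line, $\Delta\to\infty$ while $\kappa_0$ stays bounded.
\item[(ii)] For $\varepsilon>0$ the transition is of second order. There is a constant $0<A<\infty$, depending on $k$, $T$ and $\varepsilon$, such that as $\delta\downarrow0$
\begin{equation}
f-f_0=A\delta^2(1+o(1)),\qquad \rho=2A\delta\,(1+o(1)).
\label{main}
\end{equation}
The free energy is differentiable in both couplings on the line. The correlation length and correlation volume of the baby universes diverge as $\delta^{-1}$ and $\delta^{-2}$.
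\item[(iii)] For $\varepsilon=0$ the conclusions of (ii) hold at each $k>k_0$, unless $\rho=1$ for all $\delta>0$ at that $k$.
\end{enumerate}
\end{theorem}

The exception in (iii) would mean that the entire line of constant $k$ contains no phase with a finite fraction of both simplex types, and hence no phase C. Wherever phase A borders on phase C with $k>k_0$, the transition of the pure Regge model is therefore of second order. The next three sections contain the proof.

\section{Baby universes in the spatial slices}
\label{sec:slices}

For a triangulated three-sphere $\Sigma$ with $N_i$ simplices of dimension $i$, set
\begin{equation}
g=N_3-3N_0+10=N_1-4N_0+10.
\label{g}
\end{equation}
A {\it neck} is a set of four vertices which span four triangles but no tetrahedron. It cuts $\Sigma$ into two balls, its {\it sides}. A sphere without necks is {\it prime}. Any set of mutually adjacent vertices lies in one side of a neck, so necks do not cross. Cutting along all necks and closing the holes with tetrahedra turns $\Sigma$ into a tree of prime {\it pieces}, and $g$ is the sum of their $g$-values. By the lower bound theorem \cite{walkup,kalai}, $g\geq0$, and the only prime sphere with $g=0$ is the boundary of the four-simplex. We call it the {\it minimal} sphere.

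In a non-minimal sphere, call an edge $vv'$ {\it contractible} if $v$ and $v'$ have exactly three common neighbours. Merging $v$ into $v'$ then retriangulates the star of $v$ without doubling any simplex. It removes one vertex and three tetrahedra, and so preserves $g$.

Place the vertices at generic points of $\mathbb{R}^4$. A {\it stress} assigns numbers $\omega_{vv'}$ to the edges such that $\sum_{v'}\omega_{vv'}(v-v')=0$ at every vertex $v$. We use three standard facts \cite{kalai}:
\begin{itemize}
\item The stresses of $\Sigma$ form a vector space of dimension $g$.
\item A graph with $j\geq4$ vertices and more than $4j-10$ edges has a nonzero stress.
\item A graph which is planar after the deletion of one vertex has none. (This is Gluck's theorem combined with Whiteley's cone lemma.)
\end{itemize}
Fix $D\geq100$. A vertex is {\it low} if it has at most $D$ neighbours, and {\it high} otherwise. The set $H$ of high vertices has $|H|\leq2N_1/D$. An edge is {\it exceptional} if both its ends are low, it lies in no neck, and it is not contractible. Let $E$ be the set of ends of exceptional edges.

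\begin{lemma}
In a non-minimal sphere, $|E|\leq4D^2g$.
\label{rigid}
\end{lemma}

\begin{proof}
We claim that every exceptional edge $vv'$ gives a stress which involves at most $2D$ vertices and is nonzero on some edge at $v$ or $v'$. Note that a vertex star with $j$ vertices has $4j-10$ edges.

Suppose two neighbours of $v$ are joined by an edge outside the link of $v$. The star of $v$ together with this edge has a stress. It involves $v$, because the link is planar. The same argument applies to $v'$.

If neither link has such an edge, the common neighbours of $v$ and $v'$ are exactly the $d$ vertices of the link of $vv'$, and $d\geq4$. No diagonal of this $d$-gon lies in both stars, since it would form a neck with $vv'$. The stars thus share $d+2$ vertices and $3d+1$ edges. If their union has $j$ vertices, it has $4j-13+d>4j-10$ edges, and hence a stress. Deleting $v$ and $v'$ leaves two discs glued along their boundary, which is planar. This proves the claim.

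Now select exceptional edges one by one for as long as possible, each with neither end involved in the stresses of the earlier ones. These stresses are linearly independent, so there are at most $g$ of them. They involve at most $2Dg$ vertices, among which is an end of every exceptional edge. There are therefore at most $2D^2g$ exceptional edges.
\end{proof}

\begin{lemma}
Let $U$ be a set of at least five vertices of $\Sigma$. By merging vertices outside $U$ into neighbours along contractible edges, one can reduce $\Sigma$ to a sphere with $N_3\leq C(|U|+g)$.
\label{reduce}
\end{lemma}

\begin{proof}
Continue until every contractible edge has both ends in $U$. We may assume that the result is not minimal. A minimal piece with one or two necks has an edge which lies in no neck. This edge belongs to no other piece, so it is contractible. By the dimension of the stress space, $U$ spans at most $4|U|+g$ edges, which bounds the number of such pieces. At most $g$ pieces are non-minimal, and a tree has fewer branch points than leaves. Hence the set $U'$ consisting of $U$ and all vertices of necks has size at most $C(|U|+g)$.

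Take $D=100$. A vertex outside $U'\cup E\cup H$ has only high neighbours. It has at least five of them, since the edges at a vertex of degree four are contractible. Thus
\[
N_1\geq5\,(N_0-|U'|-|E|-N_1/50).
\]
Since $N_1<4N_0+g$, this gives $0.6\,N_0\leq5|U'|+5|E|+1.1\,g$. Now use Lemma \ref{rigid} and (\ref{g}).
\end{proof}

\begin{lemma}
There are at most $C^g2^{N_0}$ prime spheres with given $N_0$ and $g\geq1$.
\label{prime}
\end{lemma}

\begin{proof}
In such a sphere all degrees are at least five. Let $v\notin E\cup H$ have $h$ high and $l$ low neighbours. Its edges to the latter are contractible, so these neighbours have degree three in the link of $v$. They are pairwise non-adjacent there, because the link has more than four vertices. It follows that $h\geq3$, and by planarity $h=3$ implies $l=2$. In that case the link is a triangular bipyramid, and we call $v$ a {\it bead}. Beads have $h+l/2=4$. All other vertices outside $E\cup H$ have $h+l/2\geq4+(h+l)/10$.

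The sum of $h+l/2$ over $v\notin E\cup H$ is at most $N_1<4N_0+g$. The degrees of all low vertices other than beads therefore add up to at most
\begin{equation}
D|E|+10\,(g+4|E|+4|H|).
\label{deg}
\end{equation}
Adjacent beads have the same three high neighbours. The beads thus form strings, whose stars make up the join of a path or cycle with a three-cycle. A closed string fills the whole sphere. An open string ends at low vertices which are not beads, so (\ref{deg}) bounds the number of open strings.

Shorten every string to at most three beads. The result is a sphere with the same $g$ and at most $M=C_Dg+cN_0/D$ vertices, where $c$ is independent of $D$. The original is recovered by specifying how many beads to add at each vertex. The number of prime spheres is therefore at most
\[
\sum_{j\leq M}K^{3j+g}\binom{N_0+j}{j}\leq K^g\,(3/2)^{N_0}\,(6K^3)^{M},
\]
where we used $\binom{N_0+j}{j}\leq(3/2)^{N_0}3^j$. Choose $D$ with $(6K^3)^{c/D}\leq4/3$.
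\end{proof}

Let $u(z)$ be the sum over triangulated balls whose boundary is that of a labelled tetrahedron, with weight $z$ per tetrahedron and $e^k$ per interior vertex. Such a ball is either one tetrahedron, or an outermost prime piece with a ball in each of its remaining tetrahedra. Hence
\begin{equation}
u=z+P(u),\qquad P(u)=u\,\big[x+Q(x,u)\big],\qquad x=e^ku^3.
\label{u}
\end{equation}
Here $Q(x,\zeta)=\sum x^{N_0-4}\zeta^g$ runs over non-minimal prime spheres with one labelled tetrahedron. By Lemma \ref{prime}, $Q$ is analytic for $|x|<1/2$, $|\zeta|<1/C$, and $Q(x,0)=0$.

It follows that $P'(u)=4x+O(u)$ uniformly for $x\leq0.3$. For large $k$ there is thus a unique $u_*>0$ with $P'(u_*)=1$, strictly inside the disc of convergence of $P$. It is analytic in $k$, and
\begin{equation}
u_*\to0,\qquad e^ku_*^3\to1/4\qquad(k\to\infty).
\label{ustar}
\end{equation}
The function $z=u-P(u)$ increases on $[0,u_*]$ to its maximum $z_c$, which is quadratic. So $u(z)$ increases to $u_*$ as $z\uparrow z_c$, and the series diverges for $z>z_c$. We define
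\begin{equation}
f_0(k)=-\tfrac12\log z_c=k/6+O(1).
\label{f0}
\end{equation}

\section{The core of a causal triangulation}
\label{sec:core}

Factors polynomial in $N_4$ do not affect $f$. We may therefore drop the symmetry factor, since $|\mathrm{Aut}|\leq120N_4$, and distinguish five {\it root} vertices in each slice. Call a vertex {\it marked} if it is a root or lies in the spacelike triangle of a $(3,2)$-simplex. Let $U_t$ be the set of marked vertices in $\Sigma_t$. Every sandwich contains a $(3,2)$-simplex, so
\begin{equation}
\sum_t|U_t|\leq3m+5T\leq8m.
\label{marks}
\end{equation}

\begin{lemma}
(a) An unmarked vertex $v$ lies only in $(4,1)$-simplices whose base contains $v$, and all these bases have the same two apexes. (b) The graph spanned by $U_t$ has at most seven components.
\label{marked}
\end{lemma}

\begin{proof}
The four-simplices of a sandwich which contain $v\in\Sigma_t$ are connected through interior tetrahedra. Their number of vertices in $\Sigma_t$ takes the value four and changes by at most one between neighbours. If it never equals three, it always equals four, and neighbours then share their apex. This proves (a).

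It also shows that the vertices of $\Sigma_t$ marked by the sandwich above it are those lying in a four-simplex which contains an edge $e$ of $\Sigma_{t+1}$. For fixed $e$ these four-simplices are connected through interior tetrahedra, each of which has a vertex in $\Sigma_t$. So $e$ contributes a connected set of vertices. If two edges lie in a tetrahedron of $\Sigma_{t+1}$, both their sets contain its apex. The union over all $e$ is therefore connected. The sandwich below contributes a second connected set, and the roots at most five more.
\end{proof}

A region of a slice whose tetrahedra all have the same two apexes may be retriangulated with its boundary fixed, and coned to the same apexes. As long as the slice stays simplicial, this gives a causal triangulation with the same $(3,2)$-simplices. In particular $m$, $\sum\ell(s)^2$ and the marks are unchanged. We use this operation three times.

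First, call a side of a neck a {\it baby universe} if it has no marked interior vertex. Each of its interior triangles contains an unmarked vertex, so all its tetrahedra have the same apexes. Two baby universes cannot cover a slice, because the marked vertices, at least five in number, would then lie in a single neck. The maximal baby universes therefore have disjoint interiors. Replacing each by a tetrahedron gives the {\it core}, which has no baby universes. Conversely, filling the spatial tetrahedra of a core with arbitrary balls gives all triangulations with that core.

Second, call a neck {\it free} if none of its vertices is marked. In a core, a free neck divides the components of $U_t$ into two nonempty classes, which can be done in at most $63$ ways. The free necks giving the same division lie along a path in the tree of pieces. Between the first and the last lies a tube with no marked vertices, which is an unbranched chain of pieces. By Lemma \ref{marked}, a neighbourhood $S^2\times[0,1]$ of the tube has constant apexes. We delete the tube and glue its two end necks together, respecting orientation. Doing this for all divisions gives a {\it reduced core}, which has at most one free neck for each division.

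Define the sum over reduced cores
\begin{equation}
F(u,y)=\sum e^{kN_0-\varepsilon\sum\ell(s)^2}u^ny^m=\sum_mF_m(u)\,y^m,
\end{equation}
and let $\tilde F$ be the same sum over all cores. A piece with an entrance and an exit tetrahedron has total weight $P'(u)$. Restoring the tubes, with at most $24$ choices for the last gluing in each, gives
\begin{equation}
F(u,y)\leq\tilde F(u,y)\leq\Big(\frac{24}{1-P'(u)}\Big)^{63T}F(u,y),\qquad u<u_*.
\end{equation}
Restoring the baby universes amounts to setting $u=u(z)$. Consequently, as functions of $\mu$,
\begin{equation}
\sum_NZ_Ne^{-\mu N}\quad\mbox{and}\quad F\big(u(e^{-2\mu}),e^{\Delta-\mu}\big)
\label{comp}
\end{equation}
have the same threshold of convergence, namely $\mu=f$. Both diverge for $\mu<f_0$.

The decisive point is that $F$ remains under control past the critical value $x\approx1/4$.

\begin{lemma}
There is a $u_0>0$, independent of $k$, $T$ and $\varepsilon$, such that for $u\leq u_0$ and $x=e^ku^3\leq0.3$ the growth rate $\sigma(u)=\limsup_m m^{-1}\log F_m(u)$ satisfies
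\[
\log x-4\varepsilon\leq\sigma(u)\leq C.
\]
\label{key}
\end{lemma}

\begin{proof}
Let $g$ be the sum of the $g$-values of the slices. By (\ref{g}),
\begin{equation}
e^{kN_0}u^n=u^{-10T}x^{N_0}u^g.
\label{weight}
\end{equation}

{\it Step 1: given the marked slices and $m$, there are at most $C^{m+g}$ causal triangulations.} For each $(\Sigma_t,U_t)$ fix a sequence of contractions as in Lemma \ref{reduce}. Each contraction retriangulates the star of an unmarked vertex, so by Lemma \ref{marked} it extends to the causal triangulation. The extension can be undone, since the apexes can be read off from the new tetrahedra. By (\ref{marks}) we arrive at a triangulation with at most $C(m+g)$ four-simplices and prescribed slices. A sandwich of volume $V$ with prescribed boundaries is determined by its isomorphism class and one of at most $(24V)^2$ identifications of the boundaries. The bound of \cite{dj} now gives the claim. The choice of roots among the marks costs at most $2^{8m}$.

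{\it Step 2: there are $\zeta,\lambda\in(0,1)$ such that}
\begin{equation}
\sum_{(\Sigma,U)}0.3^{N_0}\,\zeta^{g}\,\lambda^{|U|}<\infty,
\label{slicesum}
\end{equation}
{\it where the sum runs over single marked slices of reduced cores.} Consider balls with a labelled tetrahedral boundary, $i$ given vertices of which are marked. Require that the ball, and the inner side of every neck in it, have a marked interior vertex. Give weight $0.3$ to each interior vertex, $\lambda$ to each interior mark and $\zeta$ to each unit of $g$. Give weight $1/2$ to each free neck, including the boundary if $i=0$. Call the total $G_i$. Removing a tetrahedron from one of our slices produces such a ball. The weight changes by a bounded factor, since the slice has at most $63$ free necks. It thus suffices to show that $G_0,\dots,G_4$ are finite.

We prove $G_i\leq10^i\eta$, for a small $\eta$ and $\lambda=\eta^2$, by induction on the maximal depth allowed for the tree of pieces. Put $G=10^4\eta$. If the outermost piece is minimal with unmarked centre, then $i$ of its four tetrahedra have $i-1$ marks and the others have $i$. At least one of the four must be subdivided. This case contributes at most
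\[
0.3\,(i/10+4-i)\,10^i\eta+O(\eta^2).
\]
A minimal piece with marked centre contributes at most $0.3\,\lambda(1+G)^4=O(\eta^2)$. The non-minimal pieces contribute at most
\[
(1+G)\,Q\big(0.3(1+\lambda)(1+G)^3,\,\zeta(1+G)\big)-Q(0.3,\zeta)=O(\zeta\eta).
\]
For $i\geq1$ the leading term is at most $0.93\cdot10^i\eta$. For $i=0$ it is $0.6\,\eta$, after including the factor $1/2$. The induction therefore closes for small $\eta$ and $\zeta$.

{\it Step 3.} Choose $u_0<1$ with $Cu_0\leq\zeta$, where $C$ is the constant of Step 1. Combining (\ref{weight}), Step 1, (\ref{marks}) and (\ref{slicesum}) gives
\[
F_m(u)\leq u^{-10T}\,C^T\,(C\lambda^{-8})^m,
\]
which is the upper bound.

For the lower bound take an arbitrarily large sphere $\Sigma$ with $g=0$. Triangulate $\Sigma\times S^1$ by the staircase subdivision of each prism, using an ordering of the vertices of $\Sigma$. Then $m=2n$ and $\ell(s)\leq4$. The reduced core has the same $m$, together with $g=0$, $N_0\leq m$ and $\sum\ell(s)^2\leq4m$. By (\ref{weight}) its weight is at least $(xe^{-4\varepsilon})^m$.
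\end{proof}

\section{The order of the A-C phase transition}

By (\ref{ustar}) we can choose $k_0$ such that, for $k>k_0$, the point $u_*$ lies strictly inside the range of Lemma \ref{key}. Each $\log F_m$ is convex in $(k,\log u)$ and nondecreasing in $u$. The same holds for $\sigma$. Being finite, $\sigma$ is continuous and has finite one-sided derivatives at $u_*$.

According to (\ref{comp}), $f$ is the infimum of all $\mu>f_0$ with
\[
\Delta<\mu-\sigma\big(u(e^{-2\mu})\big).
\]
The right-hand side is continuous, strictly increasing and unbounded in $\mu$. Hence $f=f_0$ exactly when $\Delta\leq\Delta_c$, where
\begin{equation}
\Delta_c(k)=f_0(k)-\sigma(u_*).
\end{equation}
This function is continuous. By (\ref{f0}) and Lemma \ref{key} it equals $k/6+O(1)$, so $\kappa_0=k-6\Delta_c$ stays bounded. This proves (i).

For $\delta>0$ write $u(e^{-2f})=u_*e^{-r}$ with $r>0$. The free energy is then given in parametric form by
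\begin{equation}
f-f_0=\varphi(r),\qquad\delta=\varphi(r)+\psi(r),\qquad
\rho=\frac{\varphi'(r)}{\varphi'(r)+\psi'(r)},
\label{param}
\end{equation}
where $\psi'$ stands for a one-sided derivative and
\begin{equation}
\varphi(r)=-\frac12\log\frac{u_*e^{-r}-P(u_*e^{-r})}{z_c},\qquad
\psi(r)=\sigma(u_*)-\sigma(u_*e^{-r}).
\end{equation}
The function $\varphi$ is analytic. Since $P'(u_*)=1$, it has no linear term:
\begin{equation}
\varphi(r)=br^2+O(r^3),\qquad b=\frac{u_*^2P''(u_*)}{4z_c}>0.
\end{equation}
The function $\psi$ is concave and nondecreasing, with a finite initial slope $a=\psi'(0^+)\geq0$. By concavity $\psi'(r)\to a$ as $r\downarrow0$. There are two cases.

If $a>0$, then $\delta=ar(1+o(1))$, and (\ref{param}) yields (\ref{main}) with
\begin{equation}
A=b/a^2.
\end{equation}
The order parameter is continuous, and its slope jumps from $0$ to $2A$.

If $a=0$, then $\psi$ vanishes identically, and $\rho=1$ for all $\delta>0$. This is the exception in (iii). To exclude it for $\varepsilon>0$, note that a core has $2n$ spacelike triangles. The Cauchy-Schwarz inequality gives $\sum\ell(s)^2\geq m^2/2n$, and so
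\[
rn+\varepsilon\sum_s\ell(s)^2\geq m\sqrt{2\varepsilon r}.
\]
Comparing with Lemma \ref{key} at $\varepsilon=0$, we find $\sigma(u_*e^{-r})\leq C-\sqrt{2\varepsilon r}$. Thus $\psi$ is unbounded, and $a>0$.

From now on let $a>0$. To see that the direction in which the line is crossed does not matter, consider a supporting plane of the convex function $f$ at a point of the line. Its slope in $\Delta$ is zero by (\ref{main}). Letting $\Delta\to-\infty$ shows that its slope in $k$ is that of a supporting line of $f_0$, which is $f_0'(k)$. The supporting plane is unique, so $f$ is differentiable there. In particular the vertex density $N_0/N_4$ has no jump.

We turn to the diverging scales. The series $P$ contains the powers $u^4$ and $u^8$, the latter from the join of two three-cycles, so $u(z)$ is aperiodic. The standard asymptotics for (\ref{u}) then says that its $j$-th coefficient behaves like a constant times $j^{-3/2}z_c^{-j}$ \cite[Theorem VII.3]{fs}. Consider the rooted ensemble with fluctuating volume, with symmetry factors included. Given the core, the balls filling its tetrahedra are independent. As $\mu\downarrow f$, the probability that one of them carries four-volume $V=2j$ falls off like $V^{-3/2}e^{-V/V_c}$. Its pieces form a branching process with mean offspring $P'(u)$, so the mean number of pieces at depth $d$ in the tree is proportional to $P'(u)^d=e^{-d/\xi}$. This gives
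\begin{equation}
V_c=\frac{1}{f-f_0}\sim\frac{1}{A\delta^2},\qquad
\xi=\frac{-1}{\log P'(u_*e^{-r})}\sim\frac{a}{u_*P''(u_*)\,\delta},
\label{scales}
\end{equation}
which completes the proof of the theorem.

The absence of a jump does not depend on the choice of a sequence of volumes. Filling one tetrahedron of a fixed core gives $Z_N\geq e^{f_0N-o(N)}$ for all large even $N$, and $N_4$ is always even. Taking $h=\delta$ in (\ref{chernoff}) then shows that, for each sufficiently small $\delta>0$, we have $m/N_4\leq5A\delta$ with probability tending to one.

Part of the argument also extends to values of $k$ which are not large. Suppose that $u'(z)$ diverges at its radius of convergence $z_c$, as it does for branched polymers, and that $f=-\frac12\log z_c$ for some $\Delta$. The value $u_*=u(z_c)$ is finite because $u\geq e^ku^4$. Define $\sigma$ from $\tilde F$ instead of $F$. It is bounded above for $u<u_*$, and (\ref{param}) holds with $\sigma(u_*)$ defined as a limit. Now $\varphi'=u/(2zu'(z))\to0$ as $r\downarrow0$, while $\psi$ is still concave. So either $\rho\to0$ at the transition, or $\rho=1$ everywhere beyond it. Under these two conditions a jump from $\rho=0$ to an intermediate value is impossible at any $k$.

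\section{Discussion}

We have derived a second-order transition line in four-dimensional CDT without matter, a feature for which there had so far been only numerical evidence. The order parameter vanishes with exponent $\beta=1$, the second derivative of the free energy has a finite jump, and the correlation length diverges with exponent $\nu=1$. By (\ref{scales}), $\delta\propto V_c^{-1/2}$. This is the infinite-volume counterpart of a shift exponent $\tilde\nu=2$, although we have not proved a finite-size scaling law.

The result has definite limits. It rests on (H), as does the existence of the model. At $\varepsilon=0$ we have not excluded analytically a direct jump to a phase with a vanishing fraction of $(4,1)$-simplices. We have said nothing about the order of the B-C transition, or about the large-scale geometry for $\delta>0$. The length $\xi$ measures the depth of spatial outgrowths, and its divergence does not by itself imply propagating gravitons.

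The constant $k_0$ is not explicit, and our limit is taken at fixed $T$. There is thus no formal conflict with the first-order signals measured at $\Delta=0.6$ \cite{ajjl2}. However, the last argument of the previous section applies there too, provided the slices in phase A are branched polymers and the free energy is that of three-dimensional DT. Published data are consistent with the second condition, which for phases A and B would put their common boundary at constant $k$. For toroidal slices that boundary was located at $\Delta=-0.110(1)$, $-0.077(1)$ and $-0.059(1)$ for $\kappa_0=4.8$, $4.6$ and $4.5$ \cite{topo}. These points have $k=4.140(6)$, $4.138(6)$ and $4.146(6)$.

We therefore conjecture that the first-order signals on the A-C line are finite-size effects. This would remove the tension with the ultraviolet scaling reported there \cite{safe,review}. It can be tested by removing the baby universes from simulated configurations and checking whether their volume distribution follows (\ref{scales}).

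\end{document}
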